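\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\renewcommand{\t}{\theta}
\renewcommand{\i}{{\rm i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Optimal error estimates for asymptotically degenerating spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper, Kamotski and Smyshlyaev approximated the resolvents and the spectra of an abstract family of degenerating problems by those of a two-scale limit operator, with error $O(\ep)$. We determine the optimal rates. If the regular part of the form depends continuously on the parameter, the spectral error is $O(\ep^2)$, with no symmetry assumption. Without their unitarity hypothesis the optimal rate is $\ep^{2/3}$, but on bounded intervals the spectrum still enters the limit gaps by $O(\ep^2)$ only. For the resolvent, the order $\ep$ cannot be improved by any fibrewise contractive connecting operator, whereas a corrected connecting operator gives $\ep^2$ with the same limit operator. For high-contrast periodic inclusions we also find the optimal dependence on the spectral parameter. The error is $O(\ep^2\lambda)$ if the coefficients in the inclusion are Lipschitz, and $O(\ep^2\lambda^{3/2})$ if they are measurable. One of the two spectral inclusions holds for all $\lambda$. The other holds up to an explicit threshold of order $\ep^{-2}$, beyond which it can fail.
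\end{abstract}

{\bf Keywords:} high-contrast homogenisation, two-scale limit operator, band edges, optimal convergence rates

\section{Introduction}

\subsection{Background and main results for a model problem}

Let $\square=[-\frac12,\frac12]^n$, $n\ge2$. Let $B$ be a Lipschitz domain whose closure lies in the interior of $\square$, such that $M=\square\setminus\overline B$ is connected. Consider in $L^2(\RR^n)$ the operator
\begin{equation}\label{model}
\cL_\ep=-\nabla\cdot A_\ep(x/\ep)\nabla,\qquad A_\ep=A_1\ \text{in }M,\qquad A_\ep=\ep^2A_2\ \text{in }B,
\end{equation}
where $A_\ep$ is $\square$-periodic and $A_1,A_2$ are bounded, measurable, uniformly positive Hermitian matrices. Its two-scale limit $\cL_0$ acts in $\mathbb H_0=L^2(\RR^n)\dot+L^2(\RR^n\times B)\subset L^2(\RR^n\times\square)$ and is generated by the form
\[
\int_{\RR^n}A^{\rm hom}\nabla u\cdot\overline{\nabla u}+\int_{\RR^n}\int_BA_2\nabla_yv\cdot\overline{\nabla_yv},\qquad u+v\in H^1(\RR^n)\dot+L^2(\RR^n;H^1_0(B)).
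\]
Here $A^{\rm hom}$ is the homogenised matrix of the perforated medium. One has $\Sp\cL_0=\bigcup_k[\mu_k,\lambda_k]$, where $\lambda_k$ and $\mu_k$ are the eigenvalues of $\int_BA_2\nabla u\cdot\overline{\nabla u}$ on $H^1_0(B)$ and on $\CC\dot+H^1_0(B)$ respectively, relative to the norm of $L^2(\square)$.

Convergence of the spectra goes back to Hempel and Lienau \cite{HL} and Zhikov \cite{Zh}. Cooper, Kamotski and Smyshlyaev \cite[Theorems 7.10, 7.14]{CKS} made it quantitative. They constructed an isometry $\mathcal J_\ep$ such that
\begin{equation}\label{old}
\big\|(\cL_\ep+I)^{-1}-\mathcal J_\ep^*(\cL_0+I)^{-1}\mathcal P\mathcal J_\ep\big\|\le C\ep,
\end{equation}
with $\mathcal P$ the projection onto $\mathbb H_0$. They also showed that near a point $\lambda$ the two spectra are within $C\ep(1+\lambda)^2$ of each other, and suggested that this might be improvable for real coefficients.

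We prove, for real and complex coefficients alike, that
\begin{equation}\label{new}
\begin{aligned}
\dist(\lambda,\Sp\cL_0)&\le C\ep^2\lambda^p&&\text{for all }\lambda\in\Sp\cL_\ep,\\
\dist(\lambda,\Sp\cL_\ep)&\le C_\Lambda\ep^2\lambda^p&&\text{for }\lambda\in\Sp\cL_0,\ \ \ep^2\lambda\le\Lambda<\Lambda^\sharp.
\end{aligned}
\end{equation}
Here $p=1$ if $A_2$ is Lipschitz and $p=3/2$ in general, and $\Lambda^\sharp$ is the point up to which the bands of the perforated medium overlap (Theorem \ref{t.pde}). Neither the power of $\ep$, nor either value of $p$, nor the threshold $\Lambda^\sharp$ can be improved in general (Section \ref{s.opt}).

The resolvent behaves differently. Already for the Laplacian with spherical inclusions, an avoided crossing makes the order $\ep$ in \eqref{old} optimal among all connecting operators that act on the Floquet--Bloch fibres as contractions (Proposition \ref{p.cross}). The order $\ep^2$ is attained, with the same $\cL_0$, if either of these two properties is given up (Theorem \ref{t.pderes}).

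Let us compare with other work. Norm-resolvent estimates with $\ep$-dependent approximating operators were obtained in \cite{CC,CEK,CKVZ}, and \cite{CEK} gives the spectral rate $\ep^{2/3}$ for \eqref{model}. In \cite{CKVZ}, for elasticity with Lipschitz coefficients and a $C^{1,1}$ interface, the spectrum is within $C\ep^2(1+\lambda)^2$ of that of an $\ep$-dependent operator. Lipton and Viator \cite{LV} obtained bounds of order $\ep^2$ near resonances with non-zero mean, for piecewise constant coefficients. The density of states was studied in \cite{Fr}, and analyticity in the contrast for quasimomenta away from the origin in \cite{GKV}. For the scalar model on a fixed bounded interval, the order $\ep^2$ can also be reached by combining the bracketing of \cite{HL} with perturbation theory. That argument does not give \eqref{new}, and it is not available in the abstract setting. The recent work \cite{CK} extends the order-$\ep$ estimates to anisotropic fibres, which lie outside our hypotheses.

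\subsection{The approach and the abstract results}

The estimates of \cite{CKS} come from an abstract theory for forms $\ep^{-2}a_\t+b_\t$, and we work in the same generality. There the spectra are compared fibre by fibre, which cannot give more than order $\ep$. We compare band edges instead. Near the singular point $\t=0$, the cost of replacing $b_\t$ by $b_0$ is $|\t|$ times the size of the macroscopic component of the function. This product is controlled by $a_\t^{1/2}$, so the term $\ep^{-2}a_\t$ absorbs it at a cost $O(\ep^2)$. For \eqref{new} we also move the interface by a distance of order $\ep^2$, or cut off at the wavelength $\lambda^{-1/2}$ when $A_2$ is rough. Comparing eigenvalues through maps between form domains is a standard device, see e.g.\ \cite{BL}.

\subsection{Structure of the article}

Section \ref{s.set} recalls the setting. Section \ref{s.spec} contains the abstract spectral estimates, Theorems \ref{t.main} and \ref{t.gen}, which strengthen \cite[Theorems 6.5, 6.12]{CKS}. Section \ref{s.res} contains the second-order counterpart of the resolvent estimates of \cite[Theorems 5.9, 6.11]{CKS}. Section \ref{s.pde} treats \eqref{model}.

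\section{Abstract problem formulation}\label{s.set}

Let $H$ be a separable complex Hilbert space, compactly and densely embedded in a Hilbert space $\cH$. Let $\Theta\subset\RR^n$ be compact and connected, with $0$ an interior point. For $\t\in\Theta$, let $a_\t,b_\t$ be non-negative forms on $H$ and let $d_\t$ be an inner product on $\cH$. We write $a_\t[u]=a_\t(u,u)$ and make the following standing assumptions. The norms $\|u\|_\t=(a_\t[u]+b_\t[u])^{1/2}$ are uniformly equivalent to the norm $\|\cdot\|=\|\cdot\|_0$ of $H$. The $d_\t$ are uniformly equivalent, and $d_\t\le b_\t$. The form $a_\t$ is Lipschitz in $\t$ in the norm of bounded forms on $H$.

For $0<\ep<1$, the form $A_{\ep,\t}=\ep^{-2}a_\t+b_\t$ generates a self-adjoint operator $\cL_{\ep,\t}$ in $(\cH,d_\t)$. Let $V_\t$ be the kernel of $a_\t$, and $W_\t$ its $\|\cdot\|_\t$-orthogonal complement. Constants $C,c>0$ do not depend on $\ep$, $\t$ or the eigenvalue index. The hypotheses of \cite{CKS} are as follows.
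\begin{itemize}
\item[(H1)] For each $\t$ there is $\nu_\t>0$ with $a_\t[w]\ge\nu_\t\|w\|_\t^2$ on $W_\t$.
\item[(H2)] There is a closed subspace $V_\star$ with the following property. Put $V^\star_0=V_\star$ and $V^\star_\t=V_\t$ for $\t\ne0$, and let $P_\t$ be the $\|\cdot\|_\t$-orthogonal projection onto $V_\t^\star$. Then $\|v-P_{\t_2}v\|\le C|\t_1-\t_2|\,\|v\|$ for $v\in V^\star_{\t_1}$.
\item[(H3)] $\nu_\t\ge c|\t|^2$.
\end{itemize}
It follows that $V_\star\subset V_0$. Fix a closed subspace $Z$ with $V_0=V_\star\dot+Z$.
\begin{itemize}
\item[(H4)] As forms, $a_\t=a_0'\cdot\t+O(|\t|^2)$ on $V_0\times H$, and $a_\t=a_0''\t\cdot\t+O(|\t|^3)$ on $V_0\times V_0$.
\item[(H5)] As forms, $b_\t=b_0+O(|\t|)$ on $V_0\times V_0$.
\item[(H6)] There are unitary maps $\cE_\t:(\cH,d_0)\to(\cH,d_\t)$, Lipschitz in $\t$, with $\cE_0=I$ and $\cE_\t V_\star=V^\star_\t$, such that for $v\in V_\star$ and $z\in Z$
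\[
b_\t[\cE_\t v]=b_0[v],\qquad |b_\t(\cE_\t v,z)-b_0(v,z)|\le C|\t|\,\|v\|\,\|z\|.
\]
\end{itemize}
We shall also use one of the following conditions. Both hold in all the examples of \cite{CKS}.
\begin{itemize}
\item[(C)] $b_\t$ is continuous in $\t$ in the norm of bounded forms on $H$.
\item[(L)] $b_\t$ and $d_\t$ are Lipschitz in $\t$, as forms on $H$ and on $\cH$ respectively.
\end{itemize}

For forms $b,d$ on a space $X$, put $\sigma_k(X;b,d)=\inf_Y\sup_{0\ne u\in Y}d[u]/b[u]$, where $Y$ runs over the subspaces of codimension less than $k$. This is the reciprocal of the $k$-th eigenvalue, or $0$ if $\dim X<k$, and the infimum is attained. Set
\[
\sigma^{(k)}_{\ep,\t}=\sigma_k(H;A_{\ep,\t},d_\t),\qquad\sigma^{(k)}_\t=\sigma_k(V_\t;b_\t,d_\t),\qquad\sigma^{(k)}_\star=\sigma_k(V_\star;b_0,d_0).
\]
These numbers lie in $[0,1]$. The inverted bands and the inverted collective spectra are
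\[
I^{(k)}_\ep=\{\sigma^{(k)}_{\ep,\t}:\t\in\Theta\},\qquad I^{(k)}_0=\Big[\inf_\t\sigma^{(k)}_\t,\ \sup_\t\sigma^{(k)}_\t\Big],\qquad\Sigma_\ep=\{0\}\cup\bigcup_kI_\ep^{(k)}\quad(\ep\ge0).
\]
Under (C) and (H6), or under (L), each $I^{(k)}_\ep$ is a compact interval.

Under (H6), $\sigma_\t^{(k)}=\sigma_\star^{(k)}$ for $\t\neq0$, so $I^{(k)}_0=[\sigma^{(k)}_\star,\sigma^{(k)}_0]$. Under (H1)--(H6), by \cite[Theorems 6.7, 6.12]{CKS}, $\Sigma_0=\{0\}\cup\Sp\cL^{-1}$, where $\cL$ is the bivariate limit operator whose fibres are recalled in Section \ref{s.res}.

\section{Uniform approximation of the spectra}\label{s.spec}

\subsection{A comparison principle and a decomposition}

\begin{lemma}\label{l.comp}
Let $\sigma=\sigma_k(X;b,d)\le1$, and let $T:H\to X$ be linear. Suppose that for some $\eta,L\ge0$ and all $u\in H$,
\[
b[Tu]^{1/2}\le(1+\eta)b_\t[u]^{1/2}+La_\t[u]^{1/2},\qquad d_\t[u]^{1/2}\le d[Tu]^{1/2}+\eta b_\t[u]^{1/2}+La_\t[u]^{1/2}.
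\]
Then $\sigma^{(k)}_{\ep,\t}\le(\sqrt\sigma+2\eta)^2+4L^2\ep^2$.
\end{lemma}

\begin{proof}
Take $Y\subset X$ of codimension less than $k$ on which $d\le\sigma b$. Then $T^{-1}Y$ also has codimension less than $k$, and on it
\[
d_\t[u]^{1/2}\le(\sqrt\sigma+2\eta)\,b_\t[u]^{1/2}+2L\ep\,\big(\ep^{-2}a_\t[u]\big)^{1/2}.
\]
The Cauchy--Schwarz inequality in $\RR^2$ finishes the proof.
\end{proof}

Taking for $T$ the orthogonal projection onto $V_\t$, with $\eta=0$ and $L=\nu_\t^{-1/2}$, we recover up to a constant an estimate of \cite[Section 6.1]{CKS}:
\begin{equation}\label{away}
\sigma^{(k)}_\t\le\sigma^{(k)}_{\ep,\t}\le\sigma^{(k)}_\t+4\ep^2/\nu_\t .
\end{equation}
The left inequality comes from restricting the forms to $V_\t$.

\begin{lemma}\label{l.dec}
Assume (H1)--(H3). There is $r>0$, with $\{|\t|\le r\}\subset\Theta$, such that for $0<|\t|\le r$ every $u\in H$ is uniquely $u=v+z+w$ with $v\in V_\t$, $z\in Z$, $w\in W_0$. Moreover,
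\begin{equation}\label{key}
\|v\|+\|z\|+\|w\|\le C\|u\|,\qquad|\t|\,\|z\|+\|w\|\le Ca_\t[u]^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By (H2), $P_0P_\t=I+O(|\t|)$ on $V_\star$ and $P_\t P_0=I+O(|\t|)$ on $V_\t$. Hence $P_\t:V_\star\to V_\t$ is a bijection for small $\t$. On $H=V_\star\dot+Z\dot+W_0$, the map $v_\star+z+w\mapsto P_\t v_\star+z+w$ is $I+O(|\t|)$. This gives the decomposition and the first bound.

In particular $\dist(u,V_\t)\ge c\|z\|$, so (H3) yields $|\t|\,\|z\|\le Ca_\t[u]^{1/2}$. Next, $a_0(z,w)=0$ and $a_0[w]\ge\nu_0\|w\|^2$. By the Lipschitz property of $a_\t$, for small $\t$,
\begin{equation}\label{wbound}
a_\t[u]=a_\t[z+w]\ge a_\t[w]-2|a_\t(z,w)|\ge c\|w\|^2-C|\t|\,\|z\|\,\|w\|.
\end{equation}
The bound on $w$ follows.
\end{proof}

\subsection{The case of unitary transfer operators}

\begin{theorem}\label{t.main}
Assume (H1)--(H3), (H5), (H6) and (C). Then for all $k\ge1$ and $0<\ep<1$,
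\[
0\le\min I^{(k)}_\ep-\sigma^{(k)}_\star\le C\ep^2,\qquad0\le\max I^{(k)}_\ep-\sigma^{(k)}_0\le C\ep^2 .
\]
In particular, the Hausdorff distance satisfies $\dist_H(\Sigma_\ep,\Sigma_0)\le C\ep^2$.
\end{theorem}

\begin{proof}
By \eqref{away}, $\sigma^{(k)}_{\ep,\t}\ge\sigma^{(k)}_\star$ for all $\t$, and $\sigma^{(k)}_{\ep,0}\ge\sigma_0^{(k)}$. Also $\sigma^{(k)}_{\ep,\t}\le\sigma^{(k)}_\star+C\ep^2$ for $|\t|\ge r$, and $\sigma^{(k)}_{\ep,0}\le\sigma^{(k)}_0+C\ep^2$. It remains to show that $\sigma^{(k)}_{\ep,\t}\le\sigma^{(k)}_0+C\ep^2$ for $0<|\t|\le r$.

Decompose $u$ as in Lemma \ref{l.dec} and put $Tu=\cE_\t^{-1}v+z\in V_0$. Abbreviate $a=a_\t[u]$ and $b=b_\t[u]$. By (H5), (H6) and \eqref{key},
\[
b_0[Tu]\le b_\t[v+z]+C|\t|\,\|z\|\,\|u\|\le(b^{1/2}+Ca^{1/2})^2+Ca^{1/2}(a^{1/2}+b^{1/2})\le(b^{1/2}+C'a^{1/2})^2 .
\]
Further, $u-\cE_\t Tu=(I-\cE_\t)z+w$. Since $\cE_\t$ is unitary,
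\[
d_\t[u]^{1/2}\le d_0[Tu]^{1/2}+C\big(|\t|\,\|z\|+\|w\|\big)\le d_0[Tu]^{1/2}+Ca^{1/2}.
\]
Lemma \ref{l.comp}, with $X=V_0$ and $\eta=0$, gives the claim.
\end{proof}

Passing to reciprocals as in \cite[Corollary 6.6]{CKS}, the spectral error near $\lambda$ is at most $C\ep^2(1+\lambda)^2$. The order $\ep^2$ is optimal by Proposition \ref{p.sharp}.

\begin{remark}
Condition (C) is used only to know that $I_\ep^{(k)}$ is an interval, and it cannot be dropped. Take $H=\cH=\CC$, $\Theta=[-1,1]$, $a_\t=\t^2$, $d_\t=b_0=1$, and $b_\t=1+2^{\lceil\log_2|\t|\rceil}$ for $\t\neq0$. Then (H1)--(H6) hold and the limit spectrum is $[1,\infty)$. For $\ep=2^{-j}$, the interval $(2+\ep,2+2\ep)$ contains no eigenvalue.
\end{remark}

\subsection{The general case}

Without (H6) the numbers $\sigma_\t^{(k)}$ vary with $\t\ne0$. A loss in the rate was anticipated in \cite[Section 6.3]{CKS}. We determine this loss, and show that on bounded intervals it affects only one of the two inclusions.

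\begin{theorem}\label{t.gen}
Assume (H1)--(H3) and (L).
\begin{itemize}
\item[(a)] Each endpoint of $I^{(k)}_\ep$ exceeds the corresponding endpoint of $I^{(k)}_0$ by an amount in $[0,C\ep^{2/3}]$. In particular, $\dist_H(\Sigma_\ep,\Sigma_0)\le C\ep^{2/3}$.
\item[(b)] For each $s>0$ there is $C_s$ such that $\dist(\sigma,\Sigma_0)\le C_s\ep^2$ for all $\sigma\in\Sigma_\ep\cap[s,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The amounts are non-negative by \eqref{away}. For $|\t|\ge r\ep^{2/3}$, \eqref{away} and (H3) give
\begin{equation}\label{outer}
\sigma^{(k)}_{\ep,\t}\le\sigma^{(k)}_\t+C\ep^{2/3}.
\end{equation}
For $|\t|\le r\ep^{2/3}$, let $T$ be the $\|\cdot\|_0$-orthogonal projection onto $V_0$, and let $w=u-Tu$. Arguing as in \eqref{wbound}, with $Tu$ in place of $z$, we get $\|w\|\le Ca_\t[u]^{1/2}+C|\t|\,\|u\|$. By (L), Lemma \ref{l.comp} applies with $\eta=C|\t|$, and gives $\sigma^{(k)}_{\ep,\t}\le\sigma^{(k)}_0+C\ep^{2/3}$. This settles the upper endpoints.

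The bijection $P_\t:V_\star\to V_\t$ and (L) show that $|\sigma^{(k)}_\t-\sigma^{(k)}_\star|\le C|\t|$ for $0<|\t|\le r$. Also $\sigma_0^{(k)}\ge\sigma_\star^{(k)}$. Hence restricting $\inf_\t\sigma_\t^{(k)}$ to $|\t|\ge r\ep^{2/3}$ increases it by at most $C\ep^{2/3}$. Now \eqref{outer} settles the lower endpoints.

(b) We may assume that $\ep$ is small. The compact embedding gives $\max I_0^{(k)}\to0$ as $k\to\infty$. So by (a) we need only consider finitely many $k$, each with $\tau:=\max I_0^{(k)}>0$. By (a) again, $I_\ep^{(k)}\setminus I_0^{(k)}\subset(\tau,\tau+C\ep^{2/3}]$. If some $I_0^{(i)}$ contains an interval $[\tau,\tau+\delta]$ with $\delta>0$, there is nothing to prove.

Otherwise each $I_0^{(i)}$ lies either in $[0,\tau]$ or in $(\tau,1]$. Let $j<k$ be the number of those in $(\tau,1]$. The form $q_\t=\tau b_\t-d_\t$ then has negative index exactly $j$ on every $V_\t$, and so does $q_0$ on $V_\star$. It suffices to prove that $\sigma^{(j+1)}_{\ep,\t}\le\tau+C\ep^2$, where constants may now depend on $\tau$. By \eqref{away} we need only consider small $\t\ne0$.

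We first construct a bijection $F_\t:V_\star\to V_\t$ such that
\begin{equation}\label{morse}
\|F_\t x-x\|\le C|\t|\,\|x\|,\qquad q_\t[F_\t x]\ge q_0[x]\qquad(x\in V_\star).
\end{equation}
This is the usual splitting argument. Let $Q_\t$ be the operator in $V_\star$ representing $q_\t[P_\t\,\cdot\,]$. Then $Q_\t=Q_0+O(|\t|)$, and $Q_0-\tau I$ is compact. So the restriction $Q_0'$ of $Q_0$ to $(\ker Q_0)^\perp$ is invertible.

Block elimination, which is a congruence by an operator $I+O(|\t|)$, brings $Q_\t$ to the form $Q'_\t\oplus D_\t$ on $(\ker Q_0)^\perp\oplus\ker Q_0$, with $Q'_\t=Q'_0+O(|\t|)$. Define $R=(Q_0'^{-1}Q_\t')^{-1/2}=I+O(|\t|)$ by the binomial series. Then $R^*=Q_0'RQ_0'^{-1}$, and hence $R^*Q_\t'R=Q_0'$. Thus $Q_\t$ is congruent to $Q_0'\oplus D_\t$. Both $Q_\t$ and $Q_0'$ have negative index $j$, so $D_\t\ge0$. Composing the two congruences with $P_\t$ gives \eqref{morse}.

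Now decompose $u$ as in Lemma \ref{l.dec} and put $Tu=F_\t^{-1}v+z\in V_0$. By \eqref{morse}, (L) and \eqref{key},
\[
q_\t[u]\ge q_0[Tu]-C\big(|\t|\,\|z\|+\|w\|\big)\|u\|\ge q_0[Tu]-Ca_\t[u]^{1/2}\big(a_\t[u]^{1/2}+b_\t[u]^{1/2}\big).
\]
We have $q_0[Tu]\ge0$ on a subspace of $H$ of codimension at most $j$. On that subspace,
\[
d_\t[u]\le\tau b_\t[u]+Ca_\t[u]+Ca_\t[u]^{1/2}b_\t[u]^{1/2}\le(\tau+C'\ep^2)A_{\ep,\t}[u].\qedhere
\]
\end{proof}

\begin{example}
The exponent $2/3$ is optimal, even for polynomial families satisfying (H1)--(H5). Let $H=\cH=\CC^3$ and $\Theta=[-\frac12,\frac12]$, let $d_\t$ be the standard inner product, and put
\[
a_\t[u]=\t^2|u_1|^2,\qquad b_\t=\begin{pmatrix}4&1&0\\1&4&\t\\0&\t&4\end{pmatrix}.
\]
The first eigenvalue of $b_\t$ on $V_\t$ is $4-|\t|$ for $\t\ne0$, and $3$ for $\t=0$. So the first limit band is $[3,4]$. If $4-s$ is an eigenvalue of $\cL_{\ep,\t}$ with $s>0$, then $(\ep^{-2}\t^2+s)(s^2-\t^2)=s$. This forces $|\t|<s$, and then $1\le\ep^{-2}s^3+s^2$. Hence $(4-\frac12\ep^{2/3},4)$ is a gap of the collective spectrum.
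\end{example}

\section{A second-order approximation by the bivariate operator}\label{s.res}

Assume (H1)--(H5), and let $Z$ be the orthogonal complement of $V_\star$ in $(V_0,b_0)$. We identify forms on $Z$ with operators on $(Z,b_0)$. We use the following results of \cite[Section 4.1, Theorem 4.8, Proposition 5.5, Lemma 5.7]{CKS}, valid for all sufficiently small $r>0$.
\begin{itemize}
\item[(i)] For $|\t|<r$ and $z\in Z$ there is a unique $\mathcal M_\t z\in z+W_0$ with $a_\t(\mathcal M_\t z,w)=0$ for all $w\in W_0$. It satisfies $\|\mathcal M_\t z-z\|\le C|\t|\,\|z\|$.
\item[(ii)] On $Z$, $a_\t[\mathcal M_\t\,\cdot\,]=a^{\rm h}_\t+O(|\t|^3)$. The homogenised form $a_\t^{\rm h}$ is quadratic in $\t$, and $a^{\rm h}_\t\ge c|\t|^2$.
\item[(iii)] Let $u=\cL_{\ep,\t}^{-1}g$. Let $u^{(0)}$ be its Galerkin approximation in $V^\star_\t\dot+\mathcal M_\t Z$ if $|\t|<r$, and in $V_\t$ if $|\t|\ge r$. Then $d_\t[u-u^{(0)}]\le C\ep^4d_\t[g]$.
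\item[(iv)] There are linear bijections $\cE_\t:V_\star\to V_\t^\star$ with $b_\t[\cE_\t v]=b_0[v]$.
\end{itemize}
The bivariate operator $\cL$ is Fourier-equivalent to the direct integral over $\xi\in\RR^n$ of the operators $\mathbb L_\xi$ generated by the forms $\mathbb S_\xi[v+z]=a^{\rm h}_\xi[z]+b_0[v+z]$ on $V_0$.

Put $m_\t=(I-P_\t)\mathcal M_\t$, $\hat a_\t=a_\t[m_\t\,\cdot\,]=a_\t[\mathcal M_\t\,\cdot\,]$ and $\hat b_\t=b_\t[m_\t\,\cdot\,]$. For $z\in Z$ and $v\in V_\t^\star$, (H2) and (H5) give
\[
b_\t(z,v)=b_0(z,P_0v)+O(|\t|)\|z\|\,\|v\|=O(|\t|)\|z\|\,\|v\|.
\]
Hence $\|P_\t z\|\le C|\t|\,\|z\|$, so that $m_\t=I+O(|\t|)$ and $\hat b_\t=I+O(|\t|)$.

Choose operators $m^{(1)}_\t:Z\to\cH$ and self-adjoint operators $a^{(3)}_\t,b^{(1)}_\t$ on $Z$, bounded uniformly on $\Theta$, such that for $|\t|<r$
\begin{equation}\label{taylor}
m_\t=I+m^{(1)}_\t+O(|\t|^2),\qquad\hat a_\t=a^{\rm h}_\t+a^{(3)}_\t+O(|\t|^4),\qquad\hat b_\t=I+b^{(1)}_\t+O(|\t|^2).
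\end{equation}
This is always possible: take the exact remainders for $|\t|<r$, and zero otherwise. If $m_\t,\hat a_\t,\hat b_\t$ are smooth in $\t$, one can take the Taylor terms of degrees $1$, $3$ and $1$. Define the connecting operator $G=G_{\ep,\t}:V_0\to\cH$ by
\begin{equation}\label{G}
G(v+z)=\cE_\t v+z+m^{(1)}_\t z-\tfrac12\big(I+a^{\rm h}_{\t/\ep}\big)^{-1}\big(\ep^{-2}a^{(3)}_\t+b^{(1)}_\t\big)z .
\end{equation}
The first two terms are those of \cite[Theorem 5.9]{CKS}. The other two are analogues of the Birman--Suslina corrector \cite{BS}.

\begin{theorem}\label{t.res}
Assume (H1)--(H5). For $g\in\cH$, let $x\in V_0$ solve $\mathbb S_{\t/\ep}(x,\tilde x)=d_\t(g,G\tilde x)$ for all $\tilde x\in V_0$. Then
\[
d_\t\big[\cL_{\ep,\t}^{-1}g-Gx\big]^{1/2}\le C\ep^2\,d_\t[g]^{1/2},\qquad\t\in\Theta,\quad0<\ep<1 .
\]
If $G$ is bounded for the norm of $\cH$, this reads $\|\cL_{\ep,\t}^{-1}-G\,\mathbb L_{\t/\ep}^{-1}G^*\|\le C\ep^2$.
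\end{theorem}

\begin{proof}
Put $\xi=\t/\ep$ and $S=I+a^{\rm h}_\xi$, so that $\|S^{-1}\|\le C(1+|\xi|^2)^{-1}$. The problem for $x$ splits along $V_\star\oplus Z$. By (iv),
\[
Gx=v_\t+G_ZS^{-1}G_Z^*g,
\]
where $v_\t$ is the Galerkin approximation in $V_\t^\star$, and $G_Z:(Z,b_0)\to(\cH,d_\t)$ is the restriction of $G$.

For $|\t|\ge r$, $G_Z$ is uniformly bounded and $\|S^{-1}\|\le C\ep^2$. So (iii) gives the result.

Let $|\t|<r$. The spaces $V^\star_\t$ and $m_\t Z$ are $A_{\ep,\t}$-orthogonal. Therefore
\[
u^{(0)}=v_\t+m_\t(S+\Delta)^{-1}m_\t^*g,\qquad\Delta=\ep^{-2}(\hat a_\t-a_\t^{\rm h})+\hat b_\t-I .
\]
We have $\|\Delta\|\le C|\t|(1+|\xi|^2)$. So $Y=S^{-1}\Delta$ satisfies $\|Y\|\le C|\t|\le\frac12$ for small $r$. Since $YS^{-1}=S^{-1}Y^*$,
\[
(S+\Delta)^{-1}=(I+Y)^{-1}S^{-1}=(I-\tfrac12Y)S^{-1}(I-\tfrac12Y)^*+O\big(|\t|^2\|S^{-1}\|\big).
\]
By \eqref{taylor}, $m_\t(I-\frac12Y)=G_Z+O(|\t|^2)$. Finally $|\t|^2\|S^{-1}\|\le C\ep^2$, and (iii) completes the proof.
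\end{proof}

\section{High-contrast elliptic operators with periodic coefficients}\label{s.pde}

Put $a[u]=\int_MA_1\nabla u\cdot\overline{\nabla u}$ and $e[u]=\int_BA_2\nabla u\cdot\overline{\nabla u}$. After rescaling and the Floquet--Bloch transform, $\cL_\ep+I$ is the direct integral of $\cL_{\ep,\t}$ over $\Theta=[-\pi,\pi]^n$. Here $H=H^1_{per}(\square)$, $\cH=L^2(\square)$, and
\[
a_\t[u]=a[e^{\i\t\cdot y}u],\qquad b_\t[u]=e[e^{\i\t\cdot y}u]+\|u\|^2_{L^2(\square)}.
\]
By \cite[Section 7.2]{CKS}, (H1)--(H6) hold with $V_\star=H^1_0(B)$, $V_0=\CC\dot+H^1_0(B)$, $\cE_\t=e^{-\i\t\cdot y}$ and $\cL=\cL_0+I$. Conditions (C) and (L) are clear.

Let $E_k(\ep,\t)$ be the eigenvalues of $\ep^{-2}a+e$ on the $\t$-quasiperiodic functions. The bands of $\cL_\ep$ are their ranges. By restriction, $E_k(\ep,\t)\le\lambda_k$ and $E_k(\ep,0)\le\mu_k$.

\subsection{Approximation of the resolvent}

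Let $\zeta\in V_0$ equal $1$ in $M$ and solve $-\nabla\cdot A_2\nabla\zeta+\zeta=0$ in $B$. Then $Z=\CC\zeta$. Define $\Psi_j\in H^1_{per}(\square)$ by three conditions:
\begin{itemize}
\item $a(y_j+\Psi_j,\varphi)=0$ for all $\varphi\in H^1_{per}(\square)$;
\item $y_j\zeta+\Psi_j$ solves the same equation in $B$ as $\zeta$;
\item $b_0(\Psi_j,\zeta)=0$.
\end{itemize}
The family $m_\t\zeta$ is analytic near $\t=0$, and differentiating its defining relations gives $m_\t\zeta=\zeta+\i\t\cdot\Psi+O(|\t|^2)$. We take for $a^{(3)}_\t$ and $b^{(1)}_\t$ the Taylor terms, which are now scalars.

Let $\mathcal S_\ep$ be the Fourier cut-off in $x$ to $\ep^{-1}\Theta$, and let $\mathcal T_\ep$ be the Fourier multiplier with symbol $\ep(a^{(3)}_\xi+b^{(1)}_\xi)/(1+a^{\rm h}_\xi)$. For $x=\ep(l+y)$ with $l\in\mathbb Z^n$ and $y\in\square$, define $\mathcal K_\ep^*:\mathbb H_0\to L^2(\RR^n)$ by
\[
\mathcal K_\ep^*(u\zeta+v)(x)=\zeta(y)\,(I-\tfrac12\mathcal T_\ep)\mathcal S_\ep u(x)+\ep\,\Psi(y)\cdot\nabla\mathcal S_\ep u(x)+(\mathcal S_\ep v)(\ep l,y).
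\]

\begin{theorem}\label{t.pderes}
\begin{itemize}
\item[(a)] The operators $\mathcal K_\ep$ are uniformly bounded, and
\[
\big\|(\cL_\ep+I)^{-1}-\mathcal K_\ep^*(\cL_0+I)^{-1}\mathcal K_\ep\big\|\le C\ep^2 .
\]
If $A_1$ and $A_2$ are real, then $\mathcal T_\ep=0$.
\item[(b)] There are unitary operators $\mathcal U_\ep:L^2(\RR^n)\to L^2(\RR^n\times\square)$ such that
\[
\big\|(\cL_\ep+I)^{-1}-\mathcal U_\ep^*(\cL_0+I)^{-1}\mathcal P\,\mathcal U_\ep\big\|\le C\ep^2 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(a) Apply the Fourier transform in $\mathbb H_0$ and the rescaled Floquet--Bloch transform in $L^2(\RR^n)$. Then $\mathcal K_\ep^*$ acts as the operator \eqref{G} on the fibre $\xi=\t/\ep$, and as zero for $\xi\notin\ep^{-1}\Theta$. This operator is uniformly bounded on $\CC\dot+L^2(B)$, so Theorem \ref{t.res} applies. For real coefficients $m_{-\t}\zeta=\overline{m_\t\zeta}$. Then $\hat a_\t$ and $\hat b_\t$ are even, and $a^{(3)}=b^{(1)}=0$.

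(b) This is the standard argument for unitary orbits, cf.\ \cite{AD}. The operators $(\cL_\ep+I)^{-1}$ and $(\cL_0+I)^{-1}\mathcal P$ have spectra $\Sigma_\ep$ and $\Sigma_0$. They commute with translations that tend weakly to zero, so their non-zero spectral subspaces are infinite-dimensional.

Let $\rho=C\ep^2$ be the bound of Theorem \ref{t.main}, and let $X_i,Y_i$ be the respective spectral subspaces for $[i\rho,(i+1)\rho)$. Call $(i,l)$ an edge if $X_i\ne0$, $Y_l\ne0$ and $|i-l|\le2$. Every non-zero $X_i$ or $Y_l$ belongs to an edge. Split each of them into infinite-dimensional orthogonal pieces, one for each of its edges, and match the pieces along the edges. The resulting unitary operator has error at most $4\rho$.
\end{proof}

The operator $\mathcal U_\ep$ is not explicit and need not preserve the quasimomentum.

\subsection{Approximation of the spectrum at high frequencies}

Let $\Lambda_j(\t)$ be the eigenvalues of $a$ on the $\t$-quasiperiodic functions in $H^1(M)$, and let $[\Lambda_j^-,\Lambda_j^+]$ be their ranges. These are the bands of the perforated medium, and $0=\Lambda_1^-<\Lambda_1^+$. Put
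\[
\Lambda^\sharp=\sup\Big\{\Lambda:\ (0,\Lambda)\subset\bigcup_j(\Lambda_j^-,\Lambda_j^+)\Big\}\ \ge\ \Lambda_1^+ .
\]

\begin{theorem}\label{t.pde}
Let $p=1$ if $A_2$ is Lipschitz, and $p=3/2$ otherwise. Let $\Lambda<\Lambda^\sharp$. Then both estimates \eqref{new} hold for all sufficiently small $\ep$.
\end{theorem}

Write $\|\cdot\|_B,\|\cdot\|_M$ for the $L^2$ norms, $\|\cdot\|_{1,M}$ for the norm of $H^1(M)$, and $q_\lambda[u]=e[u]-\lambda\|u\|_B^2$. Let $\mathcal D(\lambda)$ be the span of the Dirichlet eigenfunctions with $\lambda_k\le\lambda$, and let $N_D(\lambda)$ be its dimension.

\begin{lemma}\label{l.collar}
For each $K>0$ there are $C,t_0$ such that the following holds for $t\ge t_0$ and $\lambda_1/4\le\lambda\le Kt$, with $\lambda^\pm=\lambda\pm C\lambda^p/t$.
\begin{itemize}
\item[(a)] Let $X\subset H^1(\square)$ be a subspace and $u\mapsto c_u$ a linear functional on $X$, with
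\[
q_\lambda[u]+t\|u-c_u\|^2_{1,M}\le\lambda|M|\,|c_u|^2\qquad(u\in X).
\]
Then $\dim X\le\#\{k:\mu_k\le\lambda^+\}$. If $c_u\equiv0$, then $\dim X\le N_D(\lambda^+)$.
\item[(b)] There is an injective linear map $\mathcal D(\lambda^-)\times H^1(M)\to H^1(\square)$, $(\phi,f)\mapsto u$, with $u|_M=f$ and $q_\lambda[u]\le t\|f\|^2_{1,M}$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $f\in H^1(M)$ boundedly to $H^1(\square)$. For small $h$, the integral of $|f|^2$ over the $h$-neighbourhood of $\partial B$ is at most $Ch\|f\|_{1,M}^2$. Hence $F=(1-h^{-1}\dist(\cdot,M))_+f$ satisfies
\begin{equation}\label{strip}
e[F]\le Ch^{-1}\|f\|_{1,M}^2,\qquad\|F\|_B^2\le Ch\|f\|_{1,M}^2 .
\end{equation}
In (a) we take $f=(u-c_u)|_M$. By min-max it suffices to find an injective linear map $T$ on $X$ with $Tu\in c_u+H_0^1(B)$ and $e[Tu]\le\lambda^+\|Tu\|^2_{L^2(\square)}$.

\emph{The case $p=3/2$.} Take $h=c\lambda^{-1/2}$, and let $n_\lambda[v]=e[v]+\lambda\|v\|_B^2$. Then $n_\lambda[F]\le C_1\lambda^{1/2}\|f\|^2_{1,M}$. Put $\delta=4C_1\lambda^{1/2}/t$, which is at most $\frac12$ if $t_0$ is large. For every $v\in H^1(B)$,
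\[
|q_\lambda[v+F]-q_\lambda[v]|\le\delta\,n_\lambda[v]+2\delta^{-1}n_\lambda[F]\le\delta\,n_\lambda[v]+\tfrac t2\|f\|^2_{1,M}.
\]
For (a), take $v=Tu=u-F$. The hypothesis gives
\[
(1-\delta)e[Tu]+\tfrac t2\|f\|_{1,M}^2\le(1+\delta)\lambda\|Tu\|^2_{L^2(\square)}.
\]
This is the required bound. It also shows that $Tu=0$ forces $f=0$, and hence $u=0$.

For (b), take $u=\phi+F$. Then $q_\lambda[u]\le(1+\delta)e[\phi]-(1-\delta)\lambda\|\phi\|_B^2+\frac t2\|f\|^2_{1,M}$. The first two terms have non-positive sum once $\lambda^-\le(1-2\delta)\lambda$.

\emph{The case $p=1$.} There is a smooth vector field, compactly supported in the interior of $\square$, whose outward normal component on $\partial B$ is uniformly positive \cite[Lemma 1.5.1.9]{Gr}. Let $\Phi_h$ be its flow. After multiplying the field by a constant, for small $h>0$ the set $\Phi_h(B)$ contains the $h$-neighbourhood of $B$, and $\dist(\Phi_{-h}(B),M)\ge h$.

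Extend $A_2$ to a positive Lipschitz matrix near $\overline B$. Composition with $\Phi_h$ then changes $L^2$ norms and $A_2$-energies by factors $1+O(h)$. Take $h=K_1/t$ with $K_1$ large.

For (a), put
\[
\tilde u=c_u+(1-h^{-1}\dist(\cdot,B))_+(u-c_u),\qquad Tu=\tilde u\circ\Phi_h .
\]
Then $\tilde u=u$ in $B$, and $Tu=c_u$ in $M$. Estimating the energy of $\tilde u$ outside $B$ as in \eqref{strip}, and then using the hypothesis,
\begin{align*}
e[Tu]&\le(1+Ch)\big(e[u]+Ch^{-1}\|f\|^2_{1,M}\big)\le(1+Ch)\lambda\big(\|u\|_B^2+|M|\,|c_u|^2\big)\\
&\le(1+C'h)\lambda\|Tu\|^2_{L^2(\square)}.
\end{align*}
If $Tu=0$, then $c_u=0$ and $u|_B=0$, and the hypothesis gives $u|_M=0$.

For (b), take $u=\phi\circ\Phi_h+F$. The two terms are non-zero on disjoint sets. We have $q_\lambda[\phi\circ\Phi_h]\le0$ once $\lambda^-\le(1-Ch)\lambda$, and $q_\lambda[F]\le t\|f\|_{1,M}^2$ by \eqref{strip}.
\end{proof}

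Let $N_{\ep,\t}(\lambda)=\#\{k:E_k(\ep,\t)\le\lambda\}$ and $n_\t(s)=\#\{j:\Lambda_j(\t)\le s\}$.

\begin{lemma}\label{l.count}
For all $\Lambda,\eta>0$ there is $C$ such that for small $\ep$, all $\t$, and $\lambda_1/4\le\lambda\le\Lambda\ep^{-2}$,
\[
n_\t(\ep^2\lambda-\eta)+N_D(\lambda-C\ep^2\lambda^p)\le N_{\ep,\t}(\lambda)\le n_\t(\ep^2\lambda+\eta)+N_D(\lambda+C\ep^2\lambda^p).
\]
\end{lemma}

\begin{proof}
Put $s=\ep^2\lambda$ and $\pi_s[f]=a[f]-s\|f\|_M^2$. Then
\[
\ep^{-2}a[u]+e[u]-\lambda\|u\|^2_{L^2(\square)}=q_\lambda[u]+\ep^{-2}\pi_s[u].
\]
There is $\kappa=\kappa(\Lambda,\eta)>0$ with two properties. First, $\pi_s[f]\ge\kappa\|f\|^2_{1,M}$ if $f$ is quasiperiodic and orthogonal to the eigenfunctions with $\Lambda_j(\t)\le s+\eta$. Second, $\pi_s[f]\le-\kappa\|f\|^2_{1,M}$ on the span of those with $\Lambda_j(\t)\le s-\eta$. Take $t=\kappa\ep^{-2}$.

In the span of the eigenfunctions with $E_k(\ep,\t)\le\lambda$, impose the above $n_\t(s+\eta)$ orthogonality conditions on $u|_M$. Lemma \ref{l.collar}(a) with $c_u=0$ applies to the resulting subspace, and gives the upper bound. Lemma \ref{l.collar}(b), with $f$ in the second span, provides a trial space for the lower bound.
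\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pde}]
Since $E_1(\ep,0)=0$, Theorem \ref{t.main} shows that both spectra contain $[0,\lambda_1/2]$ for small $\ep$. So let $\lambda\ge\lambda_1/2$.

\emph{The first estimate.} Let $\lambda=E_k(\ep,\t)$, so that $\lambda\le\lambda_k$. Let $c_u$ be the mean of $u$ over $M$. By Poincar\'e's inequality, $\ep^{-2}a[u]\ge2t\|u-c_u\|^2_{1,M}$ with $t=c\ep^{-2}$. Also $\|u\|_M^2=|M|\,|c_u|^2+\|u-c_u\|_M^2$.

If $\lambda\le t$, it follows that Lemma \ref{l.collar}(a) applies to the span of the first $k$ eigenfunctions. Hence $\mu_k\le\lambda+C\ep^2\lambda^p$, and $\lambda$ is within $C\ep^2\lambda^p$ of $[\mu_k,\lambda_k]$.

For large $\lambda$, apply Lemma \ref{l.collar}(b) with $t=\lambda$ and constant $f$. This gives a subspace of $\CC\dot+H^1_0(B)$, of dimension $j+1$ with $j=N_D(\lambda-C\lambda^{p-1})$, on which $e[u]\le\lambda\|u\|^2_{L^2(\square)}$. Thus $\mu_{j+1}\le\lambda$, while $\lambda_{j+1}>\lambda-C\lambda^{p-1}$. Therefore
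\begin{equation}\label{gaps}
\dist(\lambda,\Sp\cL_0)\le C\lambda^{p-1}\qquad\text{for all large }\lambda .
\end{equation}
For $\lambda>c\ep^{-2}$ this is the required bound.

\emph{The second estimate.} Let $\lambda\in[\mu_k,\lambda_k]$ and $s=\ep^2\lambda\le\Lambda$. Put $\lambda_\pm=\lambda\pm C'\ep^2\lambda^p$, with $C'$ large compared with the constant of Lemma \ref{l.count}. Note that $\lambda_\pm=\lambda(1+O(\ep))$.

Suppose first that $s\le\Lambda_1^+/2$. Choose $\t$ with $\Lambda_1(\t)=\Lambda_1^+$, and take $\eta=\Lambda_1^+/4$. Lemma \ref{l.count} gives $N_{\ep,\t}(\lambda_-)\le k-1$, that is, $E_k(\ep,\t)>\lambda_-$. Since $E_k(\ep,0)\le\mu_k\le\lambda$, the $k$-th band meets $[\lambda_-,\lambda]$.

Now suppose that $\Lambda_1^+/2\le s\le\Lambda$. By compactness there is $\eta>0$, independent of $s$, such that $\Lambda_j^-<s-\eta$ and $\Lambda_j^+>s+\eta$ for some $j=j(s)$. Choose $\t_\pm$ with $\Lambda_j(\t_\pm)=\Lambda_j^\pm$. Lemma \ref{l.count} gives
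\[
N_{\ep,\t_-}(\lambda_+)\ge j+N_D(\lambda),\qquad N_{\ep,\t_+}(\lambda_-)\le j-1+N_D(\lambda).
\]
So the band with index $j+N_D(\lambda)$ meets $[\lambda_-,\lambda_+]$.
\end{proof}

\subsection{Optimality}\label{s.opt}

\begin{proposition}\label{p.sharp}
Let $\lambda_k$ be a simple Dirichlet eigenvalue whose normalised eigenfunction $\phi$ has $m=\int_B\phi\ne0$. Then, with $c>0$ independent of $k$,
\begin{equation}\label{lower}
\liminf_{\ep\to0}\ep^{-2}\dist(\lambda_k,\Sp\cL_\ep)\ge c\lambda_k^2|m|^2 .
\end{equation}
There is a constant matrix $A_2$ for which the right side is at least $c\lambda_k$ for infinitely many such $k$. There is a measurable $A_2$ for which it is at least $c\lambda_k^{3/2}$ for infinitely many such $k$.
\end{proposition}

For real $A_2$ the hypothesis always holds with $k=1$. So for real coefficients the Hausdorff distance in Theorem \ref{t.main} is always of exact order $\ep^2$, and so is the best error in Theorem \ref{t.pderes}(b).

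\begin{proof}
We may take $m>0$. Fix a smooth $\psi$, compactly supported in the interior of $\square$ and equal to $1$ on $B$. It is quasiperiodic for every $\t$. Put
\[
\phi_\ep=\phi+\ep^2\frac{\lambda_km}{a[\psi]}\,\psi,\qquad q=\ep^{-2}a+e-\lambda_k\|\cdot\|^2_{L^2(\square)} .
\]
Then $q[\phi_\ep]=-\ep^2\lambda_k^2m^2/a[\psi]+O(\ep^4)$. On the span of the first $k-1$ Dirichlet eigenfunctions, $q$ is negative definite and independent of $\ep$, and $q(\cdot,\phi_\ep)=O(\ep^2)$. By min-max, uniformly in $\t$,
\[
E_k(\ep,\t)\le\lambda_k-\ep^2\lambda_k^2m^2/a[\psi]+o(\ep^2).
\]
Away from the Dirichlet eigenvalues, $\Sp\cL_0$ is the set where Zhikov's function $\lambda+\lambda^2\sum_i|\int_B\phi_i|^2/(\lambda_i-\lambda)$ is non-negative \cite[Theorem 7.14]{CKS}; here the $\phi_i$ are the orthonormal Dirichlet eigenfunctions. This function tends to $-\infty$ as $\lambda\downarrow\lambda_k$, so $\mu_{k+1}>\lambda_k$. By Theorem \ref{t.main} the higher bands stay away from $\lambda_k$. This proves \eqref{lower}.

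For the examples, let $B=(-\ell,\ell)^2$ and $A_2=\operatorname{diag}(\alpha(\ell-|y_1|),\varkappa)$. Once $\alpha$ is fixed, all Dirichlet eigenvalues are simple for all but countably many constants $\varkappa>0$, by separation of variables. Consider
\[
-(\alpha f')'=\omega^2f\ \text{ on }(0,\ell),\qquad f(0)=(\alpha f')(\ell)=0,\qquad(\alpha f')(0)=\omega .
\]
Then $\int_0^\ell f=1/\omega$. The function $f(\ell-|y_1|)\cos(\pi y_2/2\ell)$ is a Dirichlet eigenfunction with eigenvalue $\lambda=\omega^2+\varkappa\pi^2/4\ell^2$. After normalisation it has $\lambda^2m^2\ge c\omega^2/\|f\|^2_{L^2}$. For $\alpha\equiv4$ the norm of $f$ is bounded, which gives the first example.

For the second example we need $\|f\|_{L^2}^2\le C/\omega$ for infinitely many $\omega$. We concentrate eigenfunctions at an endpoint, in the spirit of \cite{CZ}. Start from $\alpha\equiv4$, and suppose that at some stage $\alpha$ is a step function equal to $4$ near $0$. Take a large eigenfrequency $\omega$. Then $f=\frac12\sin(\omega t/2)$ near $t=0$, and $|f|\le C_\alpha$ independently of $\omega$.

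Put $N=\lceil\log\omega\rceil$. On $(0,6\pi N/\omega)$, replace $\alpha$ by $4N$ pairs of layers: one of width $\pi/\omega$ with $\alpha=4$, followed by one of width $\pi/2\omega$ with $\alpha=1$. Each pair maps the data $(f,\alpha f'/\omega)=(0,1)$ to $(0,-\frac12)$. At $6\pi N/\omega$ the old eigenfunction has data $(0,\pm1)$. So $\omega$ remains an eigenfrequency, and beyond the layers the new eigenfunction is $\pm2^{-4N}$ times the old one. For large $\omega$ its squared norm is at most $C/\omega$, with an absolute constant $C$.

The new $\alpha$ is again a step function equal to $4$ near $0$, so we can iterate. Each eigenpair depends continuously on $1/\alpha\in L^1$. If the modified intervals shrink fast enough, all the bounds therefore persist, with $2C$ in place of $C$, for the limiting coefficient.
\end{proof}

\begin{proposition}\label{p.range}
There is an example with $n=2$ and $A_2=I$ in which $\Lambda^\sharp<\infty$ and the second estimate in \eqref{new}, with $p=1$, fails for every $\Lambda>\Lambda^\sharp$.
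\end{proposition}

\begin{proof}
Let $B$ be a square, and let $D$ be a disc with closure in the interior of $M$. Let $A_1=I$ in $D$ and $A_1=\gamma I$ in $M\setminus D$. Then $\Lambda_1^+$ is at most the first Dirichlet eigenvalue of $D$, and $\Lambda_2^-$ is at least the second Neumann eigenvalue of $a$ on $M$. As $\gamma\to\infty$, the latter increases to the second eigenvalue on $\CC\dot+H^1_0(D)$. This exceeds the first Dirichlet eigenvalue of $D$, because the ground state has non-zero mean, as in \cite{HL}. So for large $\gamma$ we have $\Lambda^\sharp=\Lambda_1^+<\Lambda_2^-$. Fix $s$ with $\Lambda^\sharp<s<\min(\Lambda,\Lambda_2^-)$.

The $\lambda_k$ are proportional to sums of two squares, and these have density zero. So there are intervals $(\lambda^{(i)}-L_i,\lambda^{(i)}+L_i)$ free of Dirichlet eigenvalues, with $L_i\to\infty$ and $L_i^2\le\lambda^{(i)}$. Put $\ep_i^2=s/\lambda^{(i)}$. By Lemma \ref{l.count},
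\[
N_{\ep_i,\t}(\lambda)=1+N_D(\lambda^{(i)})\qquad\text{for all }\t\text{ and }|\lambda-\lambda^{(i)}|<L_i-C .
\]
Hence $\dist(\lambda^{(i)},\Sp\cL_{\ep_i})\to\infty$, while $\ep_i^2\lambda^{(i)}=s$. By \eqref{gaps}, $\Sp\cL_0$ has a point within a bounded distance of $\lambda^{(i)}$, and the estimate fails at that point.
\end{proof}

\begin{proposition}\label{p.cross}
Let $n=3$, $A_1=A_2=I$, and let $B$ be a ball centred at the origin. There are $\xi\in\RR^3$ and $c>0$ such that for small $\ep$ and all $\t$ in some neighbourhood of $\ep\xi$,
\[
\big\|\cL_{\ep,\t}^{-1}-G\,\mathbb L_{\t/\ep}^{-1}G^*\big\|\ge c\ep\qquad\text{for every contraction }G:\CC\dot+L^2(B)\to L^2(\square).
\]
In particular, the order $\ep$ in \eqref{old} is optimal.
\end{proposition}

\begin{proof}
The $k$-th largest eigenvalue of $G\,\mathbb L_\xi^{-1}G^*$ is at most that of $\mathbb L_\xi^{-1}$. By min-max and continuity in $\t$, it suffices to find $\xi$ and $k$ such that $E_k(\ep,\ep\xi)\le\lambda_*-c\ep$, where $\lambda_*$ is the $k$-th eigenvalue of $\mathbb L_\xi-I$.

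Let $R$ be the radius of $B$, and let $j_0,j_1$ be the spherical Bessel functions. Choose $\lambda_*=\omega^2>0$ with $j_1(\omega R)=0$. Put $\phi=j_1(\omega|y|)y_1/|y|$ and $u_*=j_0(\omega|y|)/j_0(\omega R)$ in $B$, extended to $M$ by $0$ and $1$ respectively. Both have zero mean over $B$; for $u_*$ this follows from $j_0'=-j_1$.

Let $A=A^{\rm hom}_{11}$, and take $\xi=(t,0,0)$ with $t>0$ and $t^2A=\lambda_*|M|$. Then $\phi$ and $u_*$ lie in the kernel of the form
\[
q_0[v+z]=t^2A|z|^2+e[v]-\lambda_*\|v+z\|^2_{L^2(\square)},\qquad v\in H^1_0(B),\quad z\in\CC .
\]
Let $X$ be the span of the eigenfunctions of $\mathbb L_\xi-I$ with eigenvalues below $\lambda_*$, and let $k=\dim X+1$.

Let $\chi=y_1+N$, where $N$ is the real periodic corrector in $M$, extended harmonically into $B$. Then $\int_M|\nabla\chi|^2=\int_M\partial_1\chi=A\le|M|<1$. Hence $\int_{\partial B}\chi\nu_1=\int_B\partial_1\chi=1-A>0$, where $\nu$ is the outward normal. The normal derivative $\partial_\nu\phi$ is a non-zero multiple of $\nu_1$, so
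\[
\lambda_*\int_B\phi\chi=-\int_{\partial B}\chi\,\partial_\nu\phi\ne0 .
\]

The function $g=e^{\i\ep ty_1}(1+\i\ep tN)$ is $\ep\xi$-quasiperiodic, and $g=1+\i\ep t\chi+O(\ep^2)$ in $H^1(\square)$. Direct differentiation gives $\ep^{-2}a[g]=t^2A+O(\ep^2)$. Since $\chi$ is harmonic in $B$,
\[
\big(\ep^{-2}a+e-\lambda_*\|\cdot\|_{L^2(\square)}^2\big)[v+zg]=q_0[v+z]-2\ep t\lambda_*\operatorname{Im}\Big(\overline z\int_Bv\chi\Big)+O(\ep^2)\|v+z\|^2_{H^1}.
\]
For one of the two choices $x_*=u_*\pm\i\phi$, the imaginary part is positive at $v+z=x_*$. The form $q_0$ is negative definite on $X$ and has $x_*$ in its kernel. So on $X\oplus\CC x_*$ the right side is at most $-c\ep\|v+z\|^2_{H^1}$ for small $\ep$. Min-max gives $E_k(\ep,\ep\xi)\le\lambda_*-c\ep$.
\end{proof}

We have not determined whether the second estimate in \eqref{new} holds at the endpoint $\Lambda=\Lambda^\sharp$, nor how the constant $C_s$ in Theorem \ref{t.gen}(b) depends on $s$.

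\begin{thebibliography}{99}
\bibitem{AD} E. Azoff and C. Davis, On distances between unitary orbits of self-adjoint operators, \emph{Acta Sci. Math. (Szeged)} 47 (1984).
\bibitem{BS} M. Sh. Birman and T. A. Suslina, Homogenization with corrector term for periodic elliptic differential operators, \emph{St. Petersburg Math. J.} 17 (2006).
\bibitem{BL} V. I. Burenkov and P. D. Lamberti, Spectral stability of general non-negative self-adjoint operators with applications to Neumann-type operators, \emph{J. Differential Equations} 233 (2007).
\bibitem{CZ} C. Castro and E. Zuazua, Concentration and lack of observability of waves in highly heterogeneous media, \emph{Arch. Ration. Mech. Anal.} 164 (2002).
\bibitem{CC} K. Cherednichenko and S. Cooper, Resolvent estimates for high-contrast elliptic problems with periodic coefficients, arXiv:1404.5342.
\bibitem{CEK} K. Cherednichenko, Yu. Ershova and A. Kiselev, Effective behaviour of critical-contrast PDEs: micro-resonances, frequency conversion, and time dispersive properties. I, arXiv:1808.03961.
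\bibitem{CKVZ} K. Cherednichenko, A. Kiselev, I. Vel\v{c}i\'c and J. \v{Z}ubrini\'c, Effective behaviour of critical-contrast PDEs: micro-resonances, frequency conversion, and time dispersive properties. II, arXiv:2307.01125.
\bibitem{CK} S. Cooper and I. Kamotski, Quantitative high-contrast homogenisation of composite media with highly anisotropic fibres, arXiv:2611.18354.
\bibitem{CKS} S. Cooper, I. V. Kamotski and V. P. Smyshlyaev, Quantitative multiscale operator-type approximations for asymptotically degenerating spectral problems, arXiv:2307.13151.
\bibitem{Fr} L. Friedlander, On the density of states of periodic media in the large coupling limit, \emph{Comm. Partial Differential Equations} 27 (2002).
\bibitem{GKV} Yu. A. Godin, L. Koralov and B. Vainberg, Spectral properties of operators and wave propagation in high-contrast media, arXiv:2504.10629.
\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.
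\bibitem{HL} R. Hempel and K. Lienau, Spectral properties of periodic media in the large coupling limit, \emph{Comm. Partial Differential Equations} 25 (2000).
\bibitem{LV} R. Lipton and R. Viator, Creating band gaps in periodic media, arXiv:1607.02365.
\bibitem{Zh} V. V. Zhikov, On spectrum gaps of some divergent elliptic operators with periodic coefficients, \emph{St. Petersburg Math. J.} 16 (2005).
\end{thebibliography}

\end{document}
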